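# A convergent characteristic function for degenerate relaxation oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu and Wolkowicz gave a criterion for relaxation oscillations of $\dot a=\epsilon f+bh,\ \dot b=bg$. It requires a simple zero of the slow divergence integral $\chi$. Known methods also handle zeros of finite multiplicity. For analytic families we remove every nondegeneracy assumption on $\chi$. We construct an explicit function $M$, holomorphic at $\epsilon=0$, that approximates the displacement function with *relative* error $O(\epsilon)$, uniformly in the parameters. This gives a criterion for existence and stability, a sharp bound on the number of relaxation oscillations, and analytic center conditions. It also shows that a center to all orders in $\epsilon$ is a true center.

## 1. Introduction

Consider the family
$$X_p:\qquad \dot a=\epsilon f(a,b,p)+b\,h(a,b,p),\qquad \dot b=b\,g(a,b,p),\tag{1}$$
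where $p=(\epsilon,\mu)\in\mathbb R\times\mathbb R^d$ is small. Put
$$Y_p=h\,\partial_a+g\,\partial_b,\qquad G(a,p)=\int_{a_-}^a\frac{g(x,0,p)}{f(x,0,p)}\,dx,\qquad G_0=G(\cdot,0).$$
Here $a_-<a_+$, and $\gamma$ is an orbit arc of $Y_0$ from $(a_+,0)$ to $(a_-,0)$ whose interior lies in $b>0$. Let $\Gamma=\gamma\cup([a_-,a_+]\times\{0\})$. We assume:

* **(A1)** $f,g,h$ are real analytic near $\Gamma\times\{p=0\}$.
* **(A2)** $f(a,0,0)>0$ on $[a_-,a_+]$, and $g(a_-,0,0)<0<g(a_+,0,0)$.
* **(A3)** $G_0(a_+)=0$, and $G_0<0$ on $(a_-,a_+)$.

For a nearby fast orbit from $(a_\alpha,0)$ to $(a_\omega,0)$, the slow divergence integral is $\chi=G(a_\alpha)-G(a_\omega)$, taken at $\epsilon=0$. Conditions (A2) and (A3) hold at every zero of $\chi$ in the setting of [HW]. They also allow several turning points, of any order, and impose no sign on $h$.

### Previous results

1. Hsu and Wolkowicz [HW, Theorem 2.1], extending [H], treat smooth systems. There is no periodic orbit near a loop with $\chi\ne0$. If $\chi=0$ and a second integral $\lambda$ is nonzero, there is one hyperbolic periodic orbit. The condition $\lambda\neq0$ says that the zero of $\chi$ is simple, and the case $\chi=\lambda=0$ is left open. Hsu and Ruan [HR] extend the criterion to higher dimensions, again under a nondegeneracy condition.

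2. De Maesschalck and Schecter [DS] prove that the entry–exit map is $C^\infty$ up to $\epsilon=0$, also with parameters and several turning points. By Rolle's theorem, a zero of $\chi$ of multiplicity $\ell$ then produces at most $\ell$ cycles; compare [D, Hu]. If $\chi\equiv0$, one can use the first nonzero term of the Taylor series in $\epsilon$. This gives no conclusion when the whole series vanishes. It also gives no bound uniform in $\mu$ near such a system, because flat terms are not controlled.

3. Bobieński, Mardešić and Novikov [BMN] and Bobieński and Gavrilov [BG] study perturbations of Darboux integrable slow–fast systems. They obtain non-explicit bounds, uniform in $\epsilon$, with the perturbation tending to zero at fixed $\epsilon$.

4. A 2026 manuscript [O] announces a bound for the number of limit cycles of polynomial fields of given degree, and [HA] deduces from it a solution of the Hilbert–Arnold problem. I have not verified these works and do not use them. In view of them, I do not claim bare finiteness as the new content here.

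### What is new

Theorem 1 controls the displacement function by a convergent function, including all flat terms. Theorem 2 draws the consequences. To my knowledge both are new when $\chi\equiv0$ at $\mu=0$. The one exception is the second alternative in Theorem 2(d), a version of which follows from item 2.

Analyticity is an additional hypothesis compared with [HW]. It holds for their chemostat model with any analytic functional response. Section 7 shows that it cannot be replaced by smoothness. It also shows that the displacement function itself need not be analytic at $\epsilon=0$, so classical Bautin theory does not apply to it.

The proof borrows several ideas. Bautin ideals are used as in [R]. Complex paths that avoid the critical curve appear in [BMN, BG]. Principalization of Bautin ideals appears in [G]. Lemma 5 is an analytic version of the mountain-climbing argument [W].

## 2. The characteristic function and the results

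### Charts

Fix a convex complex neighbourhood $\Omega$ of $[a_-,a_+]$ such that $f,g,h$ are holomorphic and $f\ne0$ near $\overline\Omega\times\{b=0,\ p=0\}$. Where $g(a,0,p)\neq0$, let $x(a,b,p)$ solve
$$dx/db=(h/g)(x,b,p),\qquad x(a,0,p)=a.$$
Let $A_\pm(u,p)$ be the local inverses of $G(\cdot,p)$ with $A_\pm(0,0)=a_\pm$. Near $(a_\pm,0)$ use the chart
$$(u,b)\mapsto\big(x(A_\pm(u,p),b,p),\,b\big).$$
Then $Y_pu=0$, and $u=G$ on $b=0$. Hence $X_pu=\epsilon fu_a$, and $fu_a/g=1$ on $b=0$. The orbits of (1) therefore satisfy
$$b\,\frac{du}{db}=\epsilon\big(1+bK_\pm(u,b,p)\big),\tag{2$_\pm$}$$
with $K_\pm$ holomorphic.

Fix $\rho>0$ so small that the charts are defined for $|u|,|b|\le2\rho$, with $a$-coordinate in $\Omega$, and that
$$\{a\in[a_-,a_+]:G_0(a)\le-\rho\}=[a'_-,a'_+],\qquad a'_\pm=A_\pm(-\rho,0).$$
Then fix $\delta\in(0,\rho/2)$ such that $|bK_\pm|\le1/10$ for $|u|\le2\rho$, $|b|\le2\delta$ and small $p$.

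### The displacement function

Let $\Sigma_\pm$ be the sections $b=\delta$ in the two charts, with coordinate $u$. There are two maps $\Sigma_-\to\Sigma_+$:

* $R(u,p)$ follows the flow backward along $\gamma$. It is holomorphic near $(0,0)$.
* $E(u,p)$, defined for $\epsilon>0$, follows the flow forward along the invariant line. This is the entry–exit map.

Put $D=R-E$. The return map is $R^{-1}\circ E$. A planar periodic orbit meets a transversal segment only once, so the periodic orbits Hausdorff-close to $\Gamma$ correspond to the small real zeros of $D$. We count them with the multiplicity of these zeros. In this parametrization,
$$\chi(u,\mu)=R(u,0,\mu)-u.$$

### The characteristic function

For $|\theta|\le\pi$, let $T_\pm^\theta$ transport solutions of $(2_\pm)$ from $b=\delta$ to $b=\delta e^{i\theta}$ along the circle $|b|=\delta$. Define
$$\Phi_\theta=T_+^\theta\circ R\circ(T_-^\theta)^{-1},\qquad M(u,p)=\frac1{2\pi}\int_{-\pi}^{\pi}\big(\Phi_\theta(u,p)-u\big)\,d\theta.\tag{3}$$
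All paths used here avoid $b=0$. So $M$ is holomorphic in a full neighbourhood of $(u,p)=(0,0)$, and its Taylor coefficients can be computed by regular perturbation theory. The symmetry $\theta\mapsto-\theta$ shows that $M$ is real for real arguments. Write
$$M=\sum_{k\ge0}\chi_k(u,\mu)\,\epsilon^k=\sum_{j\ge0}m_j(p)\,u^j.$$
Since $T_\pm^\theta=\mathrm{id}+O(\epsilon)$, we have $\chi_0=\chi$.

Let $\nu\ge0$ be the least integer such that $m_0,\dots,m_\nu$ generate the ideal of all the $m_j$ in the Noetherian ring $\mathbb C\{p\}$. If $\chi(\cdot,0)$ has a zero of finite multiplicity $\ell$ at $0$, then $\nu=\ell$. The theorem of [HW] is the case $\ell=1$.

Write
$$\|F\|_r=\max_{|u|\le r}|F(u,p)|,\qquad S_\eta=\{p\in\mathbb C^{1+d}:|p|<\eta,\ \epsilon\ne0,\ |\arg\epsilon|<\pi/4\}.$$
The maximum is over complex $u$, at fixed $p$.

**Theorem 1.** *Assume (A1)–(A3). For every sufficiently small $r>0$ there are $C,\eta>0$ such that $D$ extends holomorphically to a neighbourhood of $\{|u|\le r\}\times S_\eta$, and*
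$$\boxed{\ \|D-M\|_r\le C\,|\epsilon|\,\|M\|_r\qquad\text{for all }p\in S_\eta.\ }\tag{4}$$

The estimate holds however small $\|M\|_r$ is, for instance when it is exponentially small in $\epsilon$ or zero.

**Theorem 2.** *Assume (A1)–(A3), and let $r$ be small. The following hold for small real $p$ with $\epsilon>0$.*

**(a) Centers.** *All orbits through $[-r,r]\subset\Sigma_-$ are closed if and only if $m_0(p)=\dots=m_\nu(p)=0$.*

**(b) Number of cycles.** *For every other $p$, there are at most $\nu$ periodic orbits in a Hausdorff neighbourhood of $\Gamma$ that does not depend on $p$. For each value of $\nu$, some polynomial family attains this bound.*

**(c) Existence and stability.** *Let $p_n\to0$, with $\epsilon_n>0$ and $M(\cdot,p_n)\not\equiv0$. Along a subsequence, $M/\|M\|_r$ converges uniformly on $|u|\le r$ to a function $\Lambda\not\equiv0$. For large $n$ in any such subsequence:*

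* *No periodic orbit meets a given compact subset of $(-r,r)$ on which $\Lambda\ne0$.*
* *A zero of $\Lambda$ in $(-r,r)$ of multiplicity $\ell$ produces at most $\ell$ limit cycles, and their number is congruent to $\ell$ modulo $2$.*
* *A simple zero produces one hyperbolic cycle. It is attracting if $\Lambda'>0$ there, and repelling if $\Lambda'<0$.*

**(d) Finite determinacy.** *There is an integer $k_0$ such that, for each small fixed $\mu$, exactly one of the following holds.*

* *The functions $\chi_0(\cdot,\mu),\dots,\chi_{k_0}(\cdot,\mu)$ vanish identically, and all orbits through $[-r,r]$ are closed for all small $\epsilon>0$.*
* *There is a first $k\le k_0$ with $\chi_k(\cdot,\mu)\not\equiv0$. Then $D=\epsilon^k(\chi_k+O(\epsilon))$, and the conclusions of (c) hold as $\epsilon\to0$ with $\Lambda=\chi_k(\cdot,\mu)$.*

*In particular, if $D(u,\epsilon,\mu)=O(\epsilon^{k_0+1})$ for infinitely many $u\in[-r,r]$, then $D(\cdot,\epsilon,\mu)\equiv0$ for all small $\epsilon>0$.*

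These results do not give an a priori bound for $\nu$ or $k_0$, nor the exact number of cycles at a multiple zero of $\Lambda$.

In the proofs we write $S=S_\eta$ and decrease $\eta$ finitely many times without comment. Constants do not depend on $p$ or $\theta$.

## 3. The entry–exit map in the complex domain

For $\epsilon\neq0$, of any argument, $\Omega\times\{0\}$ is a simply connected piece of a nonsingular complex orbit. Hence there is a unique holomorphic first integral $W$, defined near $\Omega\times\{b=0\}\times\{\epsilon\neq0\}$, with
$$W(a'_-,b,p)=b\,e^{-G(a'_-,p)/\epsilon}.$$
The variational equation gives $W=b\,e^{-G/\epsilon}(1+O(b))$. So we can write
$$W\big(x(a,b,p),b,p\big)=b\exp\Big(-\frac1\epsilon\Big[G(a,p)+\sum_{n\ge1}\xi_n(a,p)b^n\Big]\Big).$$
Each $\xi_n$ is **single-valued** and holomorphic on $\{a\in\Omega,\ \epsilon\,g(a,0,p)\ne0\}$.

Formal series $u+\sum_{n\ge1}c_n(u)b^n$ form a group under composition in $u$. Coefficients of products and inverses are universal polynomials in the coefficients and their $u$-derivatives. The $n$th coefficient of the inverse has the form
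$$-c_n+Q_n(c_1,\dots,c_{n-1}),\tag{5}$$
with $Q_n$ such a polynomial. Define
$$\widehat\Xi_\pm=u+\sum_{n\ge1}\xi_n(A_\pm(u,p),p)\,b^n,\qquad \widehat\Psi=\widehat\Xi_+^{-1}\circ\widehat\Xi_-=u+\sum_{n\ge1}\psi_n(u,p)\,b^n.\tag{6}$$
The $\psi_n$ are holomorphic on a common neighbourhood of $(0,0)$ with $\{\epsilon=0\}$ removed.

Fix $r_0\in(0,\rho/40)$ such that $R$ and all $\Phi_\theta$ are holomorphic on $|u|<2r_0$, with values in $|u|<\rho$.

**Lemma 3.** *The series $\widehat\Psi$ converges on $\{|u|<2r_0,\ |b|<2\delta\}\times S$ to a holomorphic function $\Psi=u+O(\epsilon)$. The map $(u,b)\mapsto(\Psi,b)$ sends solutions of $(2_-)$ to solutions of $(2_+)$. For real arguments, $E(u,p)=\Psi(u,\delta,p)$.*

*Proof.* Start at $(u_0,b_0)$ in either chart, with $|u_0|<\rho/10$ and $|b_0|<2\delta$. We follow its complex orbit to the line $a=a'_-$ in two stages.

First move over $u(\tau)=u_0-\tau(u_0+\rho)$, for $0\le\tau\le1$. Then
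$$\frac{d\log b}{d\tau}=-\frac{u_0+\rho}{\epsilon(1+bK_\pm)}.$$
The fraction has argument in $(-\pi/3,\pi/3)$ and modulus at least $9\rho/(11|\epsilon|)$. Hence $|b(\tau)|\le|b_0|e^{-\rho\tau/(3|\epsilon|)}$. The $\tau$-derivative of $\log(be^{-u/\epsilon})$ is $O(|b|/|\epsilon|)$, so its total change is $O(|b_0|)$.

The endpoint $(a_1,b_1)$ satisfies $a_1=a'_\pm+o(1)$ as $p\to0$, and $G(a_1,p)=-\rho+O(b_1)$. Replacing $u$ by $G$ in the logarithm at this point costs another $O(|b_0|)$.

Next move over the straight segment from $a_1$ to $a'_-$. On it, $G(a,p)-G(a_1,p)$ is within $o(1)$ of $(-\infty,0]$. Thus
$$\big|e^{(G(a,p)-G(a_1,p))/\epsilon}\big|\le e^{\rho/(6|\epsilon|)}.$$
As long as $|b|\le|\epsilon|^2$, we have
$$\frac d{da}\log\big(be^{-G/\epsilon}\big)=\frac{g}{\epsilon f+bh}-\frac{G_a}{\epsilon}=O\big(|b|/|\epsilon|^2\big).$$
By continuity, $|b|\le2|b_0|e^{-\rho/(6|\epsilon|)}$ on the whole segment. The logarithm again changes by $O(|b_0|)$.

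Evaluating $W$ at the final point extends it holomorphically in each chart:
$$W=b\,e^{-\Xi_\pm/\epsilon},\qquad \Xi_\pm=u+O(|\epsilon b|),\qquad |u|<\rho/10,\quad |b|<2\delta.$$
The extension is a first integral by the identity theorem, and $\Xi_\pm$ has Taylor series $\widehat\Xi_\pm$. Since $\Xi_+$ is $O(\epsilon)$-close to the identity in $u$, the equation $\Xi_+(\Psi,b,p)=\Xi_-(u,b,p)$ defines $\Psi$ on the stated domain. The map $(u,b)\mapsto(\Psi,b)$ preserves $W$, so it sends solutions to solutions.

For real data with $b_0=\delta$, the construction follows real orbits in $0<b\le\delta$. Equal values of $W$ mean that two orbits meet $a=a'_-$ at the same point. Hence $E=\Psi(\cdot,\delta,\cdot)$. ∎

Thus $D$ is holomorphic and bounded on $\{|u|<2r_0\}\times S$, and
$$\Psi(\cdot,\delta e^{i\theta})=T_+^\theta\circ E\circ(T_-^\theta)^{-1}.\tag{7}$$
Introduce the following functions, all holomorphic on a common neighbourhood of $(u,p)=(0,0)$:
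$$V=\Phi_\pi-\Phi_{-\pi},\qquad F_n=\frac1{2\pi}\int_{-\pi}^\pi(\Phi_\theta-u)e^{-in\theta}\,d\theta\quad(n\in\mathbb Z).$$
Note that $F_0=M$.

**Lemma 4.** *Fix $0<s<s'\le r_0$. For small $p\in S$,*
$$\|V\|_s\le4\|D\|_{s'},\qquad \|F_n\|_s\le2\|D\|_{s'}\quad(n\le0),\tag{8}$$
$$\|M-D\|_s\le C|\epsilon|\,\|D\|_{s'}.\tag{9}$$

*Proof.* Put $v=(T_-^\theta)^{-1}(u)=u+O(\epsilon)$. By (3) and (7),
$$\Phi_\theta(u)-\Psi(u,\delta e^{i\theta})=T_+^\theta(R(v))-T_+^\theta(E(v))=(1+O(\epsilon))\,D(v).$$
The function $\Psi-u$ is holomorphic in $b$ and vanishes at $b=0$. So it is periodic in $\theta$ and has no Fourier modes with $n\le0$. This gives (8). It also shows that $M(u)$ is the mean of the right-hand side. Cauchy's estimate gives $|D(v)-D(u)|\le C|\epsilon|\|D\|_{s'}$, and (9) follows. ∎

Estimate (9) loses radius, so it does not by itself exclude terms such as $e^{-(u+1)/\epsilon}$ in $D$ when $M=0$. The next two sections exclude them.

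## 4. Exchanging the entry and exit points

**Lemma 5.** *There are paths $\zeta_\pm:[0,1]\to\Omega$ with*
$$\zeta_\pm(0)=a_\pm,\qquad\zeta_\pm(1)=a_\mp,\qquad G_0\circ\zeta_-=G_0\circ\zeta_+,$$
*along which $G_0'$ does not vanish.*

*Proof.* Let $\mathcal C=\{(x,y)\in[a_-,a_+]^2:G_0(x)=G_0(y)\}$. By (A3), $\mathcal C$ meets the boundary of the square only at the four corners. By (A2), exactly one arc of $\mathcal C$ ends at each corner.

Take as vertices the corners and the finitely many points of $\mathcal C$ where $G_0'(x)G_0'(y)=0$. Elsewhere $\mathcal C$ is a smooth curve.

Near an interior vertex there are real analytic coordinates $X(x)$ and $Y(y)$ in which the equation of $\mathcal C$ is $\pm X^m=\pm Y^n$. Let $e=\gcd(m,n)$. Near the vertex, $\mathcal C$ consists of the vertex and some, possibly none, of the four half-arcs
$$(X,Y)=(\pm\tau^{n/e},\pm\tau^{m/e}),\qquad\tau>0.$$
If one of these satisfies the equation, then its parametrization satisfies it for all small complex $\tau$. Negative $\tau$ gives a different half-arc, because at least one of $n/e$ and $m/e$ is odd. Pair these two half-arcs.

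So $\mathcal C$ is a finite graph whose edge-ends are paired at every interior vertex. Following the pairing splits the edges into closed trails and two trails that join corners. One of the two is the diagonal. The other must join $(a_-,a_+)$ to $(a_+,a_-)$.

Follow this second trail, replacing each passage through an interior vertex by a small semicircle in the complex $\tau$-plane. On the semicircle $X,Y\neq0$, so $G_0'(x)G_0'(y)\neq0$. The two coordinates of the resulting path are $\zeta_-$ and $\zeta_+$. ∎

By compactness and the implicit function theorem, we obtain a chain of discs $B_0,\dots,B_L=B_0$ in the $u$-plane, with $B_0\subset\{|u|<r_0\}$ centred at $0$ and consecutive discs overlapping. We also obtain functions $A^i_\pm(u,p)\in\Omega$, holomorphic for $u\in B_i$ and small complex $p$, such that
$$G(A^i_\pm,p)=u,\qquad A^i_\pm=A^{i+1}_\pm\ \text{ on }B_i\cap B_{i+1},\qquad A^0_\pm=A_\pm,\qquad A^L_\pm=A_\mp.$$
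Use $A^i_\pm$ in (6), and call the resulting coefficients $\psi^i_n$. They continue $\psi_n$ analytically along the chain. Since the $\xi_n$ are single-valued, the continuation exchanges $\widehat\Xi_+$ and $\widehat\Xi_-$. It therefore turns $\widehat\Psi$ into its inverse. By (5),
$$\psi^L_n=-\psi_n+Q_n(\psi_1,\dots,\psi_{n-1})\qquad\text{on }B_0.\tag{10}$$

## 5. Rigidity and division

Let $J\subset\mathbb C\{p\}$ be the ideal generated by the Taylor coefficients in $u$ of $V$ and of all $F_n$ with $n\le0$.

**Proposition 6.** *Let $p=\sigma(z,t)$ be a holomorphic germ, with $z\in\mathbb C^q$, $t\in\mathbb C$ and $\sigma(0,0)=0$. Suppose that $\epsilon\circ\sigma=z^\alpha$ is a nonconstant monomial. Let $\kappa\geq1$, and suppose that $t^\kappa$ divides $\varphi\circ\sigma$ for every $\varphi\in J$.*

*Then $t^\kappa$ divides $D(u,\sigma(z,t))$ for $|u|\le r_0$ and all small $z$ with $z^\alpha\ne0$ and $|\arg z^\alpha|<\pi/4$.*

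*Proof.* Compose all functions with $\sigma$. Work on a small polydisc in $(z,t)$ on which the $A^i_\pm$ are defined. In this proof, $\equiv$ means congruence modulo $t^\kappa$. By hypothesis and the identity theorem, $V\equiv0$ and $F_n\equiv0$ for $n\le0$.

*Step 1: a second conjugacy.* A map $(u,b)\mapsto(\Theta(u,b),b)$ sends solutions of $(2_-)$ to solutions of $(2_+)$ exactly when
$$b\,\Theta_b+\epsilon\big(1+bK_-(u,b,p)\big)\Theta_u=\epsilon\big(1+bK_+(\Theta,b,p)\big).\tag{11}$$
For $\Theta=u+\sum_{n\ge1} c_nb^n$, this reads
$$nc_n+\epsilon\,\partial_uc_n=P_n(c_1,\dots,c_{n-1}).\tag{12}$$
Here $P_n$ is a polynomial in its arguments and their $u$-derivatives, with coefficients holomorphic in $(u,p)$. By Lemma 3 the $\psi_n$ satisfy (12) on $S$. By the identity theorem they satisfy it for all small $p$ with $\epsilon\neq0$.

By construction, $\Phi_\theta$ satisfies (11) on $b=\delta e^{i\theta}$, with $b\partial_b=-i\partial_\theta$. Consider its Taylor coefficients in $t$ of order less than $\kappa$. They are periodic in $\theta$, since $V\equiv0$. By (11), so are their $\theta$-derivatives. They have no negative Fourier modes.

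These coefficients therefore extend holomorphically to $|b|<\delta$. The extensions, and their images under $\partial_u$ and $b\partial_b$, are continuous up to the circle. By the maximum principle, the coefficient of $t^0$ still takes values in $|u|<\rho$. So both sides of (11) are defined modulo $t^\kappa$ on the disc. They agree on the circle, and hence inside.

Since $F_0\equiv0$, the extension is congruent to $u+\sum_{n\ge1}\phi_nb^n$, where $\phi_n=\delta^{-n}F_n$. Thus the $\phi_n$ satisfy (12) modulo $t^\kappa$.

*Step 2: regularity propagates.* Consider a function holomorphic for $u$ in a disc $B$ and $(z,t)$ in our polydisc with $z^\alpha\neq0$. Call it *regular on $B$* if its $t$-coefficients of order less than $\kappa$ extend holomorphically across $z^\alpha=0$. The $\phi_n$ are regular. Sums, products and $u$-derivatives of regular functions are regular.

Regularity on a subdisc implies regularity on $B$. Indeed, expand each of these $t$-coefficients in a Laurent series in $z$. Every Laurent coefficient with a negative exponent is holomorphic on $B$ and vanishes on the subdisc.

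*Step 3: the two conjugacies agree.* We show by induction that $\psi_n\equiv\phi_n$ on $B_0$. Assume this for all smaller indices. Subtracting the two instances of (12) gives
$$\psi_n-\phi_n\equiv w,\qquad w=c(z,t)\,e^{-nu/\epsilon},$$
where $c$ is a polynomial in $t$ with coefficients holomorphic for $z^\alpha\ne0$. The function $w$ is entire in $u$.

Now $\psi_n-w$ is regular on $B_0$. By Step 2, $\psi^i_n-w$ is regular on $B_i$ for each $i$ in turn. For $i=L$, formula (10) shows that
$$-\psi_n+Q_n(\psi_1,\dots,\psi_{n-1})-w$$
is regular on $B_0$. The term $Q_n$ is regular by the induction hypothesis. Adding $\psi_n-w$, we find that $2w$ is regular.

On the other hand, for every $N$,
$$w=(-z^\alpha/n)^N\,\partial_u^Nw.$$
So the $t$-coefficients of $w$ of order less than $\kappa$ are holomorphic at $z=0$ and vanish there to infinite order. Hence $w\equiv0$, which completes the induction.

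*Step 4: conclusion.* Over $S$, all Fourier coefficients of $\Phi_\theta(u)-\Psi(u,\delta e^{i\theta})$ are now $\equiv0$. So this function is $\equiv0$. At $\theta=0$ it equals $D(u)$. This proves the claim for $u\in B_0$, and the identity theorem extends it to $|u|\le r_0$. ∎

Choose generators $\varphi_1,\dots,\varphi_l$ of $J$ among the Taylor coefficients that define it. Put $\mathcal N(p)=\sum_i|\varphi_i(p)|$.

**Proposition 7.** *There are $C>0$ and $N\in\mathbb N$ such that $\|D\|_{r_0}\le C|\epsilon|^{-N}\mathcal N(p)$ on $S$.*

*Proof.* If $J=0$, Proposition 6 with $\sigma(z,t)=z$ and $\kappa=1$ gives $D=0$.

Otherwise we apply Hironaka's principalization theorem [BM] to $\epsilon J$, in the following form. For a nonzero ideal in $\mathbb C\{p\}$, there is a proper surjective holomorphic map $\sigma$ from a complex manifold onto a neighbourhood of $0$, such that the pulled-back ideal is locally generated by a monomial in suitable coordinates.

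Take such coordinates $y$, centred at a point of $\sigma^{-1}(0)$. The function $\epsilon\circ\sigma$ divides a monomial and vanishes at $y=0$. So it is a unit times $y^\alpha$, with $\alpha\neq0$. Absorbing a root of the unit into one coordinate, we get
$$\epsilon\circ\sigma=y^\alpha,\qquad\sigma^*J=(y^\beta).$$
For each $j$ with $\alpha_j=0<\beta_j$, apply Proposition 6 with $t=y_j$ and $\kappa=\beta_j$.

Now fix $u$ and the coordinates with $\alpha_j>0$, in such a way that $y^\alpha\ne0$ and $|\arg y^\alpha|<\pi/4$. In the remaining coordinates, $D\circ\sigma$ is holomorphic and uniformly bounded on a fixed polydisc. It is divisible by $\prod_{\alpha_j=0}y_j^{\beta_j}$. We may assume that all $|y_j|\le1$. With $N=\max_j\beta_j$, the Schwarz lemma gives
$$|D\circ\sigma|\le C\prod_{\alpha_j=0}|y_j|^{\beta_j}\le C\,|y^\alpha|^{-N}|y^\beta|\le C'\,|\epsilon|^{-N}\,\mathcal N\circ\sigma.$$
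Finitely many such polydiscs cover $\sigma^{-1}(0)$. Since $\sigma$ is proper and surjective, their images cover a neighbourhood of $0$. ∎

## 6. Proofs of the theorems

We use a standard consequence of Krull's intersection theorem. If all Taylor coefficients in $v$ of a germ in $\mathbb C\{v,p\}$ lie in an ideal $I\subset\mathbb C\{p\}$, then the germ lies in $I\,\mathbb C\{v,p\}$. Applied to $\sum_{j>\nu}m_ju^{j-\nu-1}$, this gives
$$M=\sum_{j=0}^\nu m_j(p)\big(u^j+u^{\nu+1}H_j(u,p)\big),\tag{13}$$
with $H_j$ holomorphic. Take $r\le r_0/4$ so small that (13) holds on a neighbourhood of $|u|\le4r$. By (13) and Cauchy's estimates,
$$\|M\|_{4r}\le C\sum_{j\le\nu}|m_j(p)|\le C'\|M\|_r.\tag{14}$$

**Proof of Theorem 1.** By (8) and Cauchy's estimates, $\mathcal N\le C\|D\|_{2r}$. Proposition 7 therefore gives
$$\|D\|_{4r}\le C|\epsilon|^{-N}\|D\|_{2r}.$$
Choose radii $2r=s_0<s_1<\dots<s_{N+1}=4r$. By (9),
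$$\|D\|_{s_i}\le\|M\|_{4r}+C|\epsilon|\,\|D\|_{s_{i+1}}.$$
Iterating, we get for small $\epsilon$
$$\|D\|_{2r}\le2\|M\|_{4r}+C|\epsilon|^{N+1}\|D\|_{4r}\le2\|M\|_{4r}+C'|\epsilon|\,\|D\|_{2r}.$$
Absorb the last term and use (14). This gives $\|D\|_{2r}\le C\|M\|_r$. One more application of (9), with radii $r$ and $2r$, proves (4). ∎

**Proof of Theorem 2.**

(a) When $C\epsilon<1$, estimate (4) shows that $D(\cdot,p)$ vanishes identically exactly when $M(\cdot,p)$ does. Now use (14).

(c) By (14), we may pass to a subsequence along which $m_j(p_n)/\|M\|_r\to c_j$ for $j\le\nu$. By (13), $M/\|M\|_r$ then converges to
$$\Lambda=\sum_{j\le\nu}c_j\big(u^j+u^{\nu+1}H_j(u,0)\big),\qquad\|\Lambda\|_r=1.\tag{15}$$
By (4), $D/\|M\|_r$ has the same limit as $M/\|M\|_r$. Hurwitz's theorem gives exactly $\ell$ complex zeros of $D$ near a zero of $\Lambda$ of multiplicity $\ell$. There are none on compact sets where $\Lambda\ne0$. Nonreal zeros occur in conjugate pairs, which gives the parity statement.

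The multiplier of a cycle is $E'/R'=E'/(E'+D')$. Here $E'=1+O(\epsilon)$. Also $R'>0$, because $u$ increases toward the outside of $\Gamma$ on both sections. So the cycle is attracting if $D'>0$ and repelling if $D'<0$.

(b) If the bound failed, there would be $p_n\to0$ with $D(\cdot,p_n)\not\equiv0$ having $\nu+1$ zeros that tend to $0$. A limit $\Lambda$ would then vanish to order at least $\nu+1$ at $0$. This contradicts (15), since some $c_j$ is nonzero. Sharpness is shown in Section 7.

(d) Consider the ideal in $\mathbb C\{\mu\}$ generated by all Taylor coefficients of $M$ in $(u,\epsilon)$. It is generated by the coefficients of $\chi_0,\dots,\chi_{k_0}$, for some $k_0$. By Krull's theorem, $M$ is a finite holomorphic combination of these coefficients.

If $\chi_0,\dots,\chi_{k_0}$ vanish identically at a small $\mu$, then $M(\cdot,\cdot,\mu)=0$, and (a) applies. Otherwise $M=\epsilon^k(\chi_k+O(\epsilon))$. Then (4) gives the same formula for $D$, and the proof of (c) applies. The last assertion holds because a nonzero $\chi_k(\cdot,\mu)$ has finitely many zeros in $[-r,r]$. ∎

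## 7. A formula and three examples

### The first new characteristic function

Suppose that $f,g,h$ do not depend on $\epsilon$ and that $\chi(\cdot,\mu)\equiv0$. Then the two coordinates $u$ are restrictions of one first integral $U$ of $Y_p$ near $\gamma$. Let $\gamma_u$ be the fast orbit $U=u$, with the time $t$ of (1) at $\epsilon=0$. Then
$$\chi_1(u,\mu)=-\lim_{s\to0^+}\int_{\gamma_u\cap\{b\ge s\}}f\,U_a\,dt.\tag{16}$$

To see this, note that $X_pU=\epsilon fU_a$. So $R=u+\epsilon R_1+O(\epsilon^2)$, where $R_1=-\int fU_a\,dt$, taken from $\Sigma_+$ to $\Sigma_-$. From $(2_\pm)$,
$$\Phi_\theta=u+\epsilon\Big(R_1+\int_\delta^{\delta e^{i\theta}}(K_+-K_-)\,db\Big)+O(\epsilon^2).$$
Taking the mean gives $\chi_1=R_1-\int_0^\delta(K_+-K_-)\,db$. In the charts, $fU_a\,dt=(1/b+K_\pm)\,db$. The two logarithmic terms cancel, and (16) follows.

### The bound is sharp

For $n\ge0$, consider
$$\dot a=\epsilon\Big(1+ab\sum_{j=0}^n\mu_jb^j\Big)-b,\qquad\dot b=ab,\qquad a_\pm=\pm1.\tag{17}$$
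Here $U=(a^2-1)/2+b$, and $\chi\equiv0$ for every $\mu$. In (16), the term $\int a\,dt$ vanishes by symmetry, and $b\,dt=|da|$. Hence
$$\chi_1=-\sum_{j=0}^nC_j\,\mu_j\,(1+2u)^{j+3/2},\qquad C_j=2^{-j}\int_{-1}^1s^2(1-s^2)^j\,ds>0.$$

At $\mu=0$, the reversing symmetry $a\mapsto-a$ gives $R=\mathrm{id}$ and $K_+=K_-$, so $M=0$. Therefore
$$M=\epsilon\sum_{j=0}^n\mu_jZ_j(u,p),\qquad Z_j(u,0)=-C_j(1+2u)^{j+3/2},$$
with $Z_j$ holomorphic.

The functions $Z_j(\cdot,0)$ are $(1+2u)^{3/2}$ times a basis of the polynomials of degree at most $n$. Their $n$-jets at $0$ are therefore independent. It follows that $(m_0,\dots,m_n)=(\epsilon\mu_0,\dots,\epsilon\mu_n)$. This ideal contains every $m_j$, so $\nu\le n$.

Choose $c\in\mathbb R^{n+1}\setminus\{0\}$ such that $\sum c_jZ_j(\cdot,0)$ has $n$ simple real zeros, as close to $0$ as we like. By Theorem 2(c), the parameters $\mu=\epsilon c$ give $n$ hyperbolic limit cycles for small $\epsilon>0$. So $\nu=n$, and the bound is attained.

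### The displacement function need not be analytic at $\epsilon=0$

In (17), $K_\pm(u,0,p)=\pm\mu_0\sqrt{1+2u}$. The first equation of (12) becomes
$$\psi_1+\epsilon\,\partial_u\psi_1=2\epsilon\mu_0\sqrt{1+2u}.$$
Its only power series solution in $\epsilon$ is
$$2\epsilon\mu_0\sum_{j\ge0}(-\epsilon\,\partial_u)^j\sqrt{1+2u},$$
which diverges when $\mu_0\ne0$. Fix such a small $\mu$. If $D$ were analytic at $(u,\epsilon)=(0,0)$, then so would be $E=R-D$. By (7), the Fourier coefficient $\delta\psi_1$ would be analytic too, a contradiction.

### Smoothness is not enough

Consider $\dot a=\epsilon-b$, $\dot b=b(a+\mu b)$, with $a_\pm=\pm1$. By symmetry, $D=0$ at $\mu=0$. Since $D$ is bounded and holomorphic in $\mu$, we have $D=O(\mu)$ uniformly in $\epsilon$.

Substituting $\mu=e^{-1/\epsilon}$ gives a $C^\infty$ family with $D=O(\epsilon^N)$ for every $N$. But $\operatorname{div}(X_p/b)=\mu>0$, so by Dulac's criterion there is no closed orbit in $b>0$. Thus the last assertion of Theorem 2(d) fails for smooth families.

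## References

[BG] M. Bobieński, L. Gavrilov, *Finite cyclicity of quadratic slow-fast Darboux systems with a two-saddle loop*, arXiv:1307.4121.

[BM] E. Bierstone, P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997), 207–302.

[BMN] M. Bobieński, P. Mardešić, D. Novikov, *Pseudo-Abelian integrals on slow-fast Darboux systems*, arXiv:1007.2001.

[D] F. Dumortier, *Slow divergence integral and balanced canard solutions*, Qual. Theory Dyn. Syst. 10 (2011), 65–85.

[DS] P. De Maesschalck, S. Schecter, *The entry-exit function and geometric singular perturbation theory*, J. Differential Equations 260 (2016), 6697–6715.

[G] L. Gavrilov, *Cyclicity of period annuli and principalization of Bautin ideals*, arXiv:0705.1112.

[H] T.-H. Hsu, *Number and stability of relaxation oscillations for predator-prey systems with small death rates*, SIAM J. Appl. Dyn. Syst. 18 (2019), 33–67.

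[HA] *A solution of the Hilbert–Arnold problem*, arXiv:2612.11525.

[HR] T.-H. Hsu, S. Ruan, *Relaxation oscillations and the entry-exit function in multidimensional slow-fast systems*, SIAM J. Math. Anal. 53 (2021), 3717–3758.

[Hu] R. Huzak, *Predator–prey systems with small predator's death rate*, Electron. J. Qual. Theory Differ. Equ. 2018, No. 86, 1–16.

[HW] T.-H. Hsu, G. S. K. Wolkowicz, *A criterion for the existence of relaxation oscillations with applications to predator-prey systems and an epidemic model*, arXiv:1811.08307.

[O] OpenAI, *Uniform bounds for planar polynomial limit cycles*, manuscript, 2026.

[R] R. Roussarie, *Bifurcations of Planar Vector Fields and Hilbert's Sixteenth Problem*, Progress in Mathematics 164, Birkhäuser, 1998.

[W] J. V. Whittaker, *A mountain-climbing problem*, Canad. J. Math. 18 (1966), 873–882.
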